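\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath,indentfirst}

\theoremstyle{definition}
\newtheorem{mainthm}{Theorem}
\newtheorem*{knownthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\Car}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_p}
\newcommand{\mumax}{\mu_{\max}}

\title{The optimal slope bound for semi-stable fibrations of generic $p$-rank 0}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{center}
Mathematics Subject Classification : 14D06, 14G17, 14H10
\end{center}

\section{Introduction}

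We consider a generically smooth semi-stable fibration $\pi:X\to C$ of fiber genus $g$, where $X$ is a proper smooth surface and $C$ is a connected proper smooth curve over an algebraically closed field $k$. In characteristic 0, no Harder-Narasimhan slope of $R^1\pi_*\cO_X$ is positive \cite{F}. From now on $k$ has characteristic $p>0$, and $F$ denotes the absolute Frobenius morphism. Here semi-positivity can fail: Moret-Bailly's genus 2 fibration over $\mathbb P^1$ has $R^1\pi_*\cO_X=\cO(1)\oplus\cO(-p)$ \cite{MB1}. Jang showed that semi-positivity survives when the generic fiber is ordinary \cite{J1}, and that it always fails at the other extreme.

\begin{knownthm}[Jang \cite{J2}]
If $\pi$ is non-isotrivial of generic $p$-rank 0, then $F^{n*}R^1\pi_*\cO_X$ has a positive slope for $n\gg0$.
\end{knownthm}

For abelian schemes, positivity has since been studied by R\"ossler \cite{R}, Yuan \cite{Y} and Cheng \cite{C1,C2}. Cheng proved the analogue of Jang's theorem, and also semi-positivity in $p$-rank $g-1$ for principal polarizations \cite[Theorem 1.10]{C2}. The statements for $p$-rank 0 specify neither $n$ nor the size of the positive slope. In this paper we find the best possible lower bound for this slope, in every genus and every characteristic, with an explicit $n$. Write $\mumax$ for the largest Harder-Narasimhan slope, and put
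$$\lambda=\deg\pi_*\omega_{X/C},\qquad c_g=p^{g-1}+p^{g-2}+\cdots+p-1 .$$

\begin{mainthm}\label{T1}
If $\pi$ is non-isotrivial of generic $p$-rank 0, then for every $n\ge g/2$
\begin{equation}\label{main}
\mumax(F^{n*}R^1\pi_*\cO_X)\ \ge\ \frac{p^n\lambda}{c_g}\ >\ 0 .
\end{equation}
\end{mainthm}

\begin{mainthm}\label{T2}
For every prime $p$ and every $g\ge2$, there is a non-isotrivial semi-stable fibration over $\Fbar$, of fiber genus $g$ and generic $p$-rank 0, such that $\mumax(F^{n*}R^1\pi_*\cO_X)=p^n\lambda/c_g$ for all $n\ge1$. If $g\ge3$, it can be chosen with all fibers smooth.
\end{mainthm}

Theorem \ref{T1} also holds, with $g-f$ in place of $g$, whenever all fibers have the same $p$-rank $f$ (Remark \ref{constant}). Its proof starts from the dual of the filtration used in \cite{J2}. A direct estimate along that filtration gives $n\ge g$ and the denominator $p^g+\cdots+p$.

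Most of the work goes into Theorem \ref{T2}. Moret-Bailly's fibration is extremal for $g=2$. For larger $g$, we first control the Cartier operator on the $p$-rank 0 stratum of $\cM_g$ outside codimension 2. We then show that, on a general surface in this stratum, the defect in \eqref{main} is an effective divisor which can be contracted. Any complete curve which misses this divisor gives equality.

The last theorem concerns the range of $n$.

\begin{mainthm}\label{T3}
(a) For every odd $p$ there is a non-isotrivial semi-stable fibration of fiber genus 3 and generic $p$-rank 0 such that $F^*R^1\pi_*\cO_X$ has no positive slope.

(b) If $\varpi:A\to C$ is a non-isotrivial abelian scheme of relative dimension $g$ and $p$-rank 0, then $F^{n*}R^1\varpi_*\cO_A$ has a positive slope for every $n\ge g/2$. For every $p$ and every $g\ge3$, there is such an abelian scheme with no positive slope for any $n<g/2$.
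\end{mainthm}

So the range $n\ge g/2$ is optimal for abelian schemes of dimension at least 3, and for curves of genus 3 in odd characteristic. We have not determined the optimal range for curves of genus $g\ge4$.

\section{Proof of Theorem 1}

\subsection{The kernel of the Cartier operator}

Let $A$ be an abelian scheme over a base $B$ of characteristic $p$. Let $E$ be its Hodge bundle, $N$ the first direct image of $\cO_A$, and $H$ its first de Rham cohomology. The Hodge and conjugate filtrations give exact sequences of vector bundles
$$0\to E\to H\to N\to0,\qquad 0\to F^*N\xrightarrow{\ \Phi\ }H\xrightarrow{\ V\ }F^*E\to0,$$
compatible with base change and products. For smooth $B$, the maps $\Phi$ and $V$ are horizontal for the Gauss-Manin connection $\nabla$ on $H$ and the canonical connections on Frobenius pullbacks \cite{Ka}. Put
$$K=\ker(V|_E)=E\cap\Phi(F^*N).$$
Then $\Phi$ identifies the kernel of the Hasse-Witt map $F^*N\to N$ with $K$. We write $V^i:E\to F^{i*}E$ for the iterates of $V|_E$. If $B$ is reduced and the fibers have $p$-rank 0, then $V^g=0$.

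Suppose $A$ is principally polarized. Then $H$ has a perfect pairing $\langle\ ,\ \rangle$ for which $E$ and $\Phi(F^*N)$ are isotropic, $N=E^\vee$, and the Hasse-Witt map is the transpose of $V|_E$. If $B$ is a smooth curve and $I$ is the saturation of $V(E)$ in $F^*E$, we therefore have
\begin{equation}\label{dual}
K\hookrightarrow F^*N,\qquad F^*E/I\simeq K^\vee .
\end{equation}
This is the self duality of \cite[Corollary 2.5]{J2}, in the de Rham form also used in \cite{C2}. Over any $B$ we define a pairing $h:K\times E\to\cO_B$ by
$$h(\Phi(\xi),\omega)=\xi(F^*\omega).$$
It is linear in the first variable and $p$-linear in the second.

We apply this to Jacobians. A semi-stable curve of $p$-rank 0 is of compact type, and the $p$-rank does not go up under specialization. So the Jacobian of a fibration as in Theorem \ref{T1} is a principally polarized abelian scheme, with $E=\pi_*\omega_{X/C}$ and $N=R^1\pi_*\cO_X$, and $g\ge2$. The bundle $\det E$ is ample on the moduli space $\mathcal A_g$, and $\deg E>0$ for every non-isotrivial abelian scheme over $C$ \cite{MB2}. In particular $\lambda>0$.

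For a curve $Y$ of compact type over an algebraically closed field, $V|_E$ is the linearization of the Cartier operator $\Car$. Thus $K=K(Y)$ is the space of exact regular differentials, and its dimension is the $a$-number $a(Y)$. Different components of $Y$ are orthogonal for $h$, and
\begin{equation}\label{radical}
h(e,E)=0\iff e=0,\qquad h(K,\omega)=0\iff\omega\in\Car E .
\end{equation}

The next lemma is the slope comparison familiar from the ordinary case \cite{J1,R}.

\begin{lem}\label{inK}
Let $B=C$ and $n\ge1$. If $\mumax(F^{n*}N)$ is positive, it equals $\mumax(F^{(n-1)*}K)$.
\end{lem}
\begin{proof}
Let $M\subset F^{n*}N$ be the maximal destabilizing subbundle, of slope $\mu>0$. Since $\mumax(F^{(n-1)*}N)\le\mu/p<\mu$, the pullback of the Hasse-Witt map kills $M$. Hence $M\subset F^{(n-1)*}K\subset F^{n*}N$.
\end{proof}

Now let $B$ be a smooth variety and let $A$ be principally polarized, of $p$-rank 0 and generic $a$-number 1. On the generic fiber the kernels of the $V^i$ form a complete flag. Assume that it extends to a flag of subbundles $E_1\subset\cdots\subset E_g=E$, as is automatic on a curve. (Such flags are studied in general in \cite{EG}.) Put $L_i=E_i/E_{i-1}$ and $\ell_i=c_1(L_i)$. We have
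\begin{equation}\label{flag}
V(E_i)\subset F^*E_{i-1},\qquad L_1=\Phi(F^*L_g^\vee),
\end{equation}
because these hold generically. Here $L_g^\vee\subset N$ is the annihilator of $E_{g-1}$. So $V$ induces nonzero maps $\phi_i:L_{i+1}\to L_i^{p}$. Let $D_i$ be the divisor of $\phi_i$, and define the effective divisor
$$\Theta=\sum_{i=1}^{g-2}(1+p+\cdots+p^{g-2-i})D_i .$$

\begin{prop}\label{theta}
We have $\ell_1=-p\ell_g$ and $\Theta\sim-c_g\ell_g-\det E$.
\end{prop}
\begin{proof}
The first equality follows from \eqref{flag}. Since $D_i\sim p\ell_i-\ell_{i+1}$,
$$\Theta\sim(1+p+\cdots+p^{g-2})\ell_1-(\ell_1+\cdots+\ell_{g-1})=-(c_g+1)\ell_g-(\det E-\ell_g).\qedhere$$
\end{proof}

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem \ref{T1}]
Fix $n\ge g/2$ and put $\epsilon=p^{-n}\mumax(F^{n*}N)$. For $j\le n$, every nonzero subsheaf of $F^{j*}N$ has slope at most $p^j\epsilon$. We must show that $\lambda\le c_g\epsilon$.

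Let $\nu$ be the least integer with $V^\nu=0$. For $1\le i\le\nu$, let $G_i=\ker V^i/\ker V^{i-1}$ and let $r_i>0$ be its rank. Then $G_1=K\hookrightarrow F^*N$, and $V$ induces injections $G_i\hookrightarrow F^*G_{i-1}$. We claim that
\begin{equation}\label{graded}
\mu(G_i)\le p^i\epsilon\qquad(1\le i\le\nu).
\end{equation}
For $i\le n$ this follows from $G_i\hookrightarrow F^{i*}N$. If $i>n$, then $r_i=r_{i-1}$, since otherwise $r_1\ge\cdots\ge r_{i-1}\ge2$ and $g\ge2i-1>2n$. Hence $\mu(G_i)\le p\mu(G_{i-1})$, and the claim follows by induction. Summing gives
\begin{equation}\label{rough}
0<\lambda\le\epsilon\sum_i r_ip^i,
\end{equation}
so $\epsilon>0$. If $\nu=1$, then \eqref{dual} gives $F^*E\simeq E^\vee$ and $\lambda=0$. So there are three cases.

\emph{Case $\nu=g$.} Here $K=L_1$ is a line bundle, and Proposition \ref{theta} gives
\begin{equation}\label{defect}
\lambda+\deg\Theta=\frac{c_g}{p}\deg K\le c_g\epsilon .
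\end{equation}

\emph{Case $\nu=g-1\ge2$.} Here $n\ge2$, $r_1=2$, and the other $r_i$ are 1. Put $b=p^2+\cdots+p^{g-1}$. By \eqref{graded}, $\lambda\le\deg K+b\epsilon$. The bundle $I$ has rank $g-2$, and $F^*V$ is nilpotent on it of order exactly $g-2$. The kernels of its iterates filter $I$ with line bundle quotients $J_1,\dots,J_{g-2}$, where $J_1\subset F^*K\hookrightarrow F^{2*}N$ and $J_{i+1}\hookrightarrow F^*J_i$. Thus $\deg I\le b\epsilon$, and \eqref{dual} gives $p\lambda\le b\epsilon-\deg K$. Adding the two estimates, we get $\lambda\le2b\epsilon/(p+1)<c_g\epsilon$.

\emph{Case $2\le\nu\le g-2$.} Put $\sigma(s)=p+\cdots+p^s$. Then $\sum r_ip^i=\sum\sigma(s_j)$, where $\nu=s_1\ge s_2\ge\cdots$ is the partition of $g$ conjugate to $(r_i)$. The function $\sigma$ is superadditive and convex, and $g\ge4$. Hence
$$\sum r_ip^i\le\sigma(\nu)+\sigma(g-\nu)\le\sigma(g-2)+\sigma(2)=c_g+1+p+p^2-p^{g-1}<c_g .$$
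Now \eqref{rough} gives $\lambda<c_g\epsilon$.
\end{proof}

\begin{cor}\label{equality}
The bound \eqref{main} is attained if and only if the generic fiber has $a$-number 1 and $\Theta=0$. In that case $\mumax(F^{n*}N)=p^n\lambda/c_g$ for all $n\ge1$.
\end{cor}
\begin{proof}
The inequality was strict unless $\nu=g$. If $\nu=g$, then $\deg K>0$ by \eqref{defect}, and Lemma \ref{inK} gives $\mumax(F^{n*}N)=p^{n-1}\deg K=p^n(\lambda+\deg\Theta)/c_g$.
\end{proof}

\begin{cor}
If $\pi$ is as in Theorem \ref{T1} and $C$ has genus 0 or 1, then $\mumax(R^1\pi_*\cO_X)\ge\lambda/c_g$.
\end{cor}
\begin{proof}
On such a curve $F^*$ preserves semi-stability.
\end{proof}

\begin{rem}\label{constant}
Let $\pi$ be non-isotrivial, and suppose that the Cartier operator has the same stable rank $f$ on every fiber. The relations \eqref{dual} hold for any semi-stable fibration, since the kernels of $V|_E$ and of its transpose are both the direct image of the sheaf $B^1\omega$ of \cite[\S2.1]{J2}. Put $E'=\ker V^g$. Then $V$ induces an isomorphism $E/E'\simeq F^*(E/E')$. So $E'$ has rank $g-f$ and degree $\lambda>0$, and $V$ has the same kernel and cokernel on $E'$ as on $E$. The proof above applies to $E'$ without change, and gives Theorem \ref{T1} with $g-f$ in place of $g$.
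\end{rem}

\section{Proof of Theorem 2}

\begin{defn}
Let $Y$ be a stable curve of $p$-rank 0 over an algebraically closed field. A nonzero $e\in K(Y)$ is \emph{null} if $h(e,K(Y))=h(K(Y),e)=0$. We call $Y$ \emph{good} if $a(Y)=1$, or if $a(Y)=2$ and there is no null vector.
\end{defn}

This is a constructible condition which depends only on the polarized Jacobian. We shall prove that it holds outside codimension 2 among smooth curves of $p$-rank 0. The induction through the boundary follows the method of \cite{FG,P}, and the local analysis uses aspects in the sense of limit linear series \cite{EH}.

\subsection{Exact differentials near an elliptic tail}

\begin{lem}\label{pole}
Let $P$ be a point of a proper smooth curve $Y$ at which some element of $K(Y)$ does not vanish. If $\eta\in H^0(\omega_Y(2P))$ has a pole, then $\Car\eta$ is regular and does not lie in $\Car H^0(\omega_Y)$. In particular $\eta$ is not exact.
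\end{lem}
\begin{proof}
The form $\eta$ has a double pole and no residue, so $\Car\eta$ is regular. If the lemma fails, we may subtract a regular form and assume that $\eta$ is exact. Let $df$ be regular and nonzero at $P$. At each point $Q$ write $f=f_Q+u_Q^p$, with $f_Q$ a power series. The form $u_Q^p\eta$ is exact, so it has no residue. Therefore
$$0=\sum_Q\operatorname{Res}_Q(f\eta)=\operatorname{Res}_P(f_P\eta).$$
The last residue is nonzero because $df_P$ does not vanish at $P$, a contradiction.
\end{proof}

Let $\mathcal X$ be a stable curve over a complete discrete valuation ring of characteristic $p$ with algebraically closed residue field. We extend scalars to the valuation ring $R$ of an algebraic closure of the fraction field, with valuation $v$. In this subsection $X$ denotes the generic fiber, which we assume to be smooth of $p$-rank 0.

For a component $Y$ of the special fiber and $e\in H^0(\omega_X)$, let $v_Y(e)$ be the order of $e$ along $Y$, normalized by $v_Y(ce)=v(c)+v_Y(e)$. The module $\Lambda_Y=\{e:v_Y(e)\ge0\}$ is free of rank $g$ and stable under $\Car$. Its reduction embeds in the space of rational differentials on $Y$ which are regular away from the nodes, compatibly with $\Car$. The \emph{$Y$-aspect} of $e\ne0$ is the reduction of a scalar multiple of $e$ with $v_Y=0$. If a zero of $e$ specializes to a point of $Y$ which is not a node, the $Y$-aspect vanishes there.

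Suppose that $Y$ and $Z$ meet at a node with local equation $uu'=t$. Let $r$ and $r'$ be the orders of the $Y$-aspect and the $Z$-aspect of $e$ at the node. Then exactly $r+r'+2$ zeros of $e$ specialize to the node, and
\begin{equation}\label{node}
-(r'+1)v(t)\le v_Z(e)-v_Y(e)\le(r+1)v(t).
\end{equation}
Both inequalities are strict unless $r+r'=-2$. Indeed, write $e=\sum c_iu^i\,du/u$ on the annulus. The function $s\mapsto\min_i(v(c_i)+is)$ is concave on $[0,v(t)]$. It goes from $v_Y(e)$ to $v_Z(e)$, with first slope $r+1$ and last slope $-(r'+1)$, and its changes of slope count the zeros.

Assume now that $Z$ is an elliptic tail, attached to the component $Y$ at $P$, and normalize $v(t)=1$. The curve $Z$ is supersingular, so Lemma \ref{pole} applies to it. A $Z$-aspect either has $r'=0$ and vanishes nowhere, or has $r'\le-2$. Choose a section through a point of $Z-\{P\}$ and a local parameter $w$ along it. For $e=\sum b_iw^idw$ put $\alpha(e)=b_0$. Then $v(\alpha(e))\ge v_Z(e)$, with equality if $r'=0$. Note that $\alpha(\Car e)^p=b_{p-1}$ is linear in $e$.

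Suppose that $Y$ and $Z$ are the only components, and write $\bar e$ for the reduction of $e\in\Lambda_Y$. We have $r\ge-2-r'\ge-2$. By dimension, the reduction of $\Lambda_Y$ is all of $H^0(\omega_Y(2P))$. Choose any $\eta\in\Lambda_Y$ such that $\bar\eta$ has a pole. For this form $r'=0$ and $v_Z(\eta)=-1$, so after scaling by a unit $\alpha(\eta)=1/t$. Put
$$\kappa=t\eta,\qquad m=\alpha(\Car\kappa)^p .$$
Then $v_Y(\kappa)=1$ and $v_Z(\kappa)=0$. Also $v(m)>0$, because $Z$ is supersingular.

\begin{lem}\label{formula}
For $e\in\Lambda_Y$ put $e'=e-\alpha(e)\kappa$. Then $v_Z(e')\ge1$, and
$$\alpha(\Car e)^p=m\,\alpha(e)+t\,\beta(e)\quad\text{with }\beta(e)\in R .$$
If $\bar e$ is regular and nonzero at $P$, then $\beta(e)$ is a unit and no zero of $e'$ specializes to $P$.
\end{lem}
\begin{proof}
By \eqref{node}, $v(\alpha(e))\ge v_Z(e)\ge-1$, so $e'\in\Lambda_Y$. Since $\alpha(e')=0$, either $e'=0$ or $e'$ has $r'\le-2$. Hence $v_Z(e')\ge1$, and the formula holds with $\beta(e)=t^{-1}\alpha(\Car e')^p$.

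If $\bar e$ has order 0 at $P$, then \eqref{node} gives $v_Z(e)>-1$, so $e'$ and $e$ have the same reduction. Thus $e'$ has $r=0$ and $r'=-2$. It has no zero specializing to $P$, and $v_Z(e')=1$. By Lemma \ref{pole}, $\Car$ sends the $Z$-aspect of $e'$ to a nonzero regular form on $Z$, which vanishes nowhere. So $\beta(e)$ is a unit.
\end{proof}

\begin{lem}\label{generic}
Let the special fiber be $Y\cup Z$, with $Y$ smooth of genus at least 2 and $a(Y)=1$. Suppose that the pencil $\ker\Car^2$ on $Y$ has no base point, and that $K(Y)$ does not vanish at $P$. Then $a(X)=1$, and $\ker\Car^2$ on $X$ has no base point.
\end{lem}
\begin{proof}
Put $e_j=\Car^{g-j}\eta$ and $\alpha_j=\alpha(e_j)$. By Lemma \ref{pole}, $\bar e_{g-1}\notin\Car H^0(\omega_Y)$. Since $\Car$ has a single Jordan block on $H^0(\omega_Y)$, the forms $\bar e_1,\dots,\bar e_{g-1}$ are a basis, and $\bar e_1$ spans $K(Y)$. In particular $e_1\neq0$. So $a(X)=1$ and $\ker\Car^2=\langle e_1,e_2\rangle$. Lemma \ref{formula} gives
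$$v(m\alpha_1)=1,\qquad \alpha_j^p\equiv m\alpha_{j+1}\pmod{tR}\quad(1\le j<g).$$
In particular $v(\alpha_1)<1$.

We claim that $v(\alpha_2)<v(\alpha_1)$. Otherwise the congruence for $j=1$ gives $v(\alpha_1)\ge1/p$. Then $v(\alpha_j)\ge v(\alpha_1)$ implies $v(m\alpha_{j+1})\ge1$, that is, $v(\alpha_{j+1})\ge v(\alpha_1)$. By induction $v(\alpha_g)>0$, whereas $\alpha_g=1/t$. This proves the claim.

The form $e=e_1-(\alpha_1/\alpha_2)e_2$ therefore satisfies $\bar e=\bar e_1$ and $e'=e$. By Lemma \ref{formula}, none of its zeros specializes to $P$. Next, $e_1=e_1'+\alpha_1\kappa$ with $v(\alpha_1)<1\le v_Z(e_1')$. So $e_1$ has the same $Z$-aspect as $\kappa$, and none of its zeros specializes to $Z-\{P\}$. Finally $\bar e_1$ and $\bar e_2$ have no common zero on $Y$. Hence $e_1$ and $e_2$ have no common zero.
\end{proof}

\begin{lem}\label{good}
The curve $X$ is good in each of the following cases.
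\begin{itemize}
\item[(i)] The special fiber is $Y\cup Z$, where $Y$ is smooth of genus at least 2, $a(Y)=1$, and $P$ is not a base point of $\ker\Car^2$.
\item[(ii)] The special fiber is $Y\cup Z$, where $Y$ is smooth and good, $a(Y)=2$, and $P$ lies outside a finite set which depends only on $Y$.
\item[(iii)] The special fiber is a chain $Y'\cup Y\cup Z$ of smooth curves with $Y'\cap Y=\{Q\}$ and $a(Y)=a(Y')=1$. The space $K(Y)$ vanishes at neither $P$ nor $Q$, and $K(Y')$ does not vanish at $Q$.
\end{itemize}
\end{lem}
\begin{proof}
We may assume $a(X)\ge2$. Choose $\zeta\in K(X)$ with $\alpha(\zeta)=0$ and $v_Y(\zeta)=0$. Its $Z$-aspect is exact and has a pole, so $r'\le-3$ by Lemma \ref{pole}. Hence its $Y$-aspect $\bar\zeta$ is exact and vanishes at $P$, and $v_Z(\zeta)>0$.

(i) The exact forms in $H^0(\omega_Y(2P))$ form a space of dimension at most 2. So $a(X)=2$, and this space is the reduction of $K(X)\cap\Lambda_Y$. This has two consequences. First, $\Car\Lambda_Y$ is saturated in $\Lambda_Y$. Second, we may choose $\eta$ in $K(X)$, and then $m=0$.

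Suppose that $e$ is null, with $v_Y(e)=0$. By \eqref{radical}, $e=\Car e_2$ for some $e_2\in\Lambda_Y$. Subtracting a multiple of $\eta$, we may assume that $\bar e_2$ is regular. Then $\bar\zeta$ and $\bar e_2$ span $\ker\Car^2$ on $Y$, so $\bar e_2$ is nonzero at $P$. Lemma \ref{formula}, applied to $e_2$, gives $v(\alpha(e))=1/p$. Since $e=e'+\alpha(e)\kappa$, we get $v_Z(e)=1/p$. In particular $e$, like $\kappa$, is a regular section of $\omega_{\mathcal X/R}$.

Over $R/t$, the curve $\mathcal X$ is the union of two smooth curves $\mathcal Y$ and $\mathcal Z$ glued along a section. Its Jacobian is a product, so $E$, $N$ and $\Phi$ split accordingly. Modulo $t$, the form $\kappa$ generates the summand $H^0(\omega_{\mathcal Z})$. Write $e=\Phi(\xi)$. As $e$ is null and $\kappa\in K(X)$, we have $h(e,\kappa)=0$. This says that the $\mathcal Z$-component of $\xi$ is zero. The same is then true of $e$, so $v_Z(e)\ge1$. This is a contradiction.

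(ii) Write $h(x,y)=x^{T}My^{(p)}$ in a basis of $K(Y)$. For given $y$, the equations $h(x,y)=h(y,x)=0$ have a nonzero solution $x$ exactly when
$$\det\bigl(M^{(p)}y^{(p^2)},\,M^{T}y\bigr)=0 .$$
The monomials $y_i^{p^2}y_j$ are distinct. If this polynomial were zero, the images of $M^{(p)}$ and $M^{T}$ would therefore lie in one line, and $K(Y)$ would contain a null vector. So the polynomial vanishes on only finitely many lines of $K(Y)$. We require that $P$ is not a zero of a form spanning one of these lines, and not a base point of $K(Y)$.

By Lemma \ref{pole}, the reduction of $K(X)\cap\Lambda_Y$ lies in $K(Y)$, so $a(X)=2$. Suppose that $e$ is null, and scale it to be primitive in $H^0(\omega_{\mathcal X/R})$. On the special fiber $e$ restricts to a nonzero pair $(e_Y,e_Z)\in K(Y)\oplus K(Z)$, and $\zeta$ restricts to $(\bar\zeta,0)$. Thus $h(e_Y,\bar\zeta)=h(\bar\zeta,e_Y)=0$. Since $\bar\zeta$ vanishes at $P$, our choice of $P$ forces $e_Y=0$. Then $h(e_Z,e_Z)=0$, and \eqref{radical} on $Z$ gives $e_Z=0$, a contradiction.

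(iii) If $\bar\zeta$ had a pole of order at least 3 at $Q$, the $Y'$-aspect of $\zeta$ would be an exact regular form vanishing at $Q$. So the pole has order at most 2, and $\bar\zeta$ is regular by Lemma \ref{pole}. But $\bar\zeta$ vanishes at $P$, which is excluded. Hence $a(X)=1$ in this case.
\end{proof}

\subsection{The $p$-rank 0 stratum in codimension one}

Let $\cV_g\subset\overline{\cM}_g$ be the locus of $p$-rank 0. It is complete and of pure dimension $2g-3$ \cite[Theorem 2.3]{FG}. Applying this to the components of a curve, we see that stable $s$-pointed curves of genus $g$ and $p$-rank 0 with exactly $\delta$ nodes form a locus of pure dimension $2g-3+s-\delta$. We also use the Diaz-Looijenga bound: a complete subvariety of $\cM_g$ has dimension at most $g-2$, in any characteristic \cite{L}. The next lemma is a variant of \cite[Lemma 2.5]{FG}.

\begin{lem}\label{tail}
If $g\ge3$, every irreducible closed $W\subset\cV_g$ of dimension at least $2g-4$ contains a curve with an elliptic tail.
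\end{lem}
\begin{proof}
Take a curve in $W$ with the largest number $\delta$ of nodes. Since $2g-4>g-2$, we have $\delta\ge1$. The curves in $W$ with the same dual tree form a complete variety of dimension at least $2g-4-\delta$. Lift it to the product of the moduli spaces of the smooth pointed components. There it has codimension at most 1 in the product of the $p$-rank 0 loci. For a leaf of genus $\gamma\ge2$, the $p$-rank 0 locus of $\cM_{\gamma,1}$ has dimension $2\gamma-2$, while a complete subvariety has dimension at most $\gamma-1$. So each such leaf contributes at least 1 to the codimension. There are at least two leaves, so one of them has genus 1.
\end{proof}

\begin{prop}\label{codim}
Let $g\ge2$, and let $W\subset\cV_g$ be an irreducible closed subset which meets $\cM_g$.
\begin{itemize}
\item[(a)] If $\dim W=2g-3$, the geometric generic member of $W$ has $a$-number 1, and its pencil $\ker\Car^2$ has no base point.
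\item[(b)] If $\dim W=2g-4$, the geometric generic member of $W$ is good.
\end{itemize}
\end{prop}
\begin{proof}
Let $g=2$. The curves with $a=2$ are superspecial, so they are finite in number, and they are good by \eqref{radical}. Moreover $\ker\Car^2$ is the canonical pencil. This settles $g=2$, and we continue by induction.

By Lemma \ref{tail}, $W$ meets the boundary divisor $\Delta_1$, necessarily in dimension $\dim W-1$. Choose $\mathcal X$ as in the previous subsection, specializing the generic point of $W$ to the generic point of a component of $W\cap\Delta_1$. The special fiber is a pointed stable curve $(Y_0,P)$ of genus $g-1$ with a supersingular elliptic tail attached at $P$. There are finitely many such tails. So $(Y_0,P)$ is the generic point of a variety of dimension $\dim W-1$ inside the $p$-rank 0 locus of $\overline{\cM}_{g-1,1}$. That locus has dimension $2g-4$.

In case (a), $Y_0$ is generic in a component of $\cV_{g-1}$, and $P$ is generic on $Y_0$. Lemma \ref{generic} applies by induction.

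In case (b) there are three possibilities. If $Y_0$ is generic in a component of $\cV_{g-1}$, then Lemma \ref{good}(i) applies by (a). If $Y_0$ is smooth and generic in a divisor of $\cV_{g-1}$, then $Y_0$ is good by induction and $P$ is generic on it, so (i) or (ii) applies. If $Y_0$ is singular, it has exactly one node, and its two pointed components are generic in components of their $p$-rank 0 loci. Both have positive genus by stability, and $a$-number 1 by (a). So (iii) applies.
\end{proof}

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $k=\Fbar$. If $g=2$, then $\Theta=0$ by definition. By Proposition \ref{codim} and Corollary \ref{equality}, any semi-stable fibration whose base covers a component of $\cV_2$ will do. Assume $g\ge3$.

\emph{Step 1: a surface.} The image of a component of $\cV_g$ in the coarse space $\mathcal A_g$ is projective of dimension $2g-3$. In it, the Jacobians of smooth curves which are not good have dimension at most $2g-5$, by Proposition \ref{codim}. The same bound holds for the Jacobians of singular curves. Indeed, a curve with one node has a component of genus at least 2, and the Jacobian forgets the position of the node on it. Cutting by general hyperplanes, we get an irreducible projective surface $S'$ of generic $a$-number 1, all but finitely many points of which are Jacobians of smooth good curves.

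Choose a smooth projective surface $S$ and a generically finite surjection $S\to S'$ such that the generic curve extends to a stable curve over $S$, and its flag extends to subbundles $E_i$. We then have the divisor $\Theta$ on $S$.

\emph{Step 2: $\ell_g\cdot\Gamma\ge0$ for every component $\Gamma$ of $\Theta$.} If $\Gamma$ is contracted in $S'$, then $E$ becomes trivial on a finite cover of $\Gamma$, and its quotient $L_g$ has non-negative degree.

Otherwise the generic curve over $\Gamma$ is good. Restrict the family and the flag to the normalization of $\Gamma$, let $K$ be the kernel of $V$ there, and put $d_i=\ell_i\cdot\Gamma$. One of $\phi_1,\dots,\phi_{g-2}$ vanishes on $\Gamma$, so the kernel of $V$ on $E_{g-1}$ has rank at least 2. Hence $K$ has rank 2, and $L_1\subset K\subset E_{g-1}$. By \eqref{flag}, $h(L_1,E_{g-1})=0$, so $h(L_1,K)=0$. There is no null vector, so $h(K,L_1)\ne0$.

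By \eqref{radical} it follows that $F^*L_1\cap V(E)=0$. Therefore $E_2=K$, and the kernel of the map induced by $V$ on $E/L_1$ is the line bundle $K/L_1=L_2$. So none of $\phi_2,\dots,\phi_{g-1}$ vanishes identically on $\Gamma$, and $d_g\le p^{g-2}d_2$. Moreover $h$ gives a nonzero map $L_2\otimes L_1^p\to\cO$, so $d_2\le-pd_1=p^2d_g$. Thus $d_g\le p^gd_g$, which means $d_g\ge0$.

\emph{Step 3: contraction of $\Theta$.} Write $\Theta=\sum\theta_j\Gamma_j$ with $\theta_j>0$. Proposition \ref{theta} and Step 2 give $\Theta\cdot\Gamma_j\le-\det E\cdot\Gamma_j\le0$. For $D=\sum x_j\theta_j\Gamma_j$ we have
$$D^2=\sum_jx_j^2\theta_j\,\Theta\cdot\Gamma_j-\sum_{i<j}(x_i-x_j)^2\theta_i\theta_j\,\Gamma_i\cdot\Gamma_j .$$
If $D^2\ge0$, then $\det E\cdot\Gamma_j=0$ whenever $x_j\ne0$. So $D$ is supported on curves contracted by $S\to S'$. The intersection form on such curves is negative definite, so $D=0$. We conclude that the intersection matrix of the $\Gamma_j$ is negative definite.

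Let $H_0$ be ample on $S$. By negative definiteness there is an effective $\mathbb Q$-divisor $D$, supported on $\Theta$, with $(H_0+D)\cdot\Gamma_j=0$ for all $j$. Then $H_0+D$ is nef and big, and it has positive degree on every curve other than the $\Gamma_j$. A nef and big divisor on a projective surface over $\Fbar$ is semi-ample (\cite{A}, \cite[Corollary 0.3]{Ke}). We obtain a birational morphism $\psi$ to a normal projective surface which contracts exactly the $\Gamma_j$.

Choose a point $s\in S-\Theta$ of $a$-number 1 at which $S\to S'$ is quasi-finite. Take a hypersurface section through $\psi(s)$ which avoids the finite set $\psi(\Theta)$, and let $C$ be the normalization of a component of its preimage through $s$. The stable curve over $C$ is non-isotrivial, it has generic $a$-number 1, and $\phi_1,\dots,\phi_{g-2}$ vanish nowhere on $C$.

\emph{Step 4: the fibers are smooth.} At a point of $C$ we have $K\cap E_{g-1}=L_1$, so $a\le2$. Since $\phi_1\ne0$, we have $L_1\subset\Car E$, so $h(K,L_1)=0$. Suppose that the fiber is singular. Each of two leaves carries a nonzero exact form, and these form an $h$-orthogonal basis of $K$. For a diagonal form, $h(K,L_1)=0$ implies $h(L_1,K)=0$. By \eqref{flag} this gives $K\subset E_{g-1}$, a contradiction.

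So the family over $C$ is a smooth fibration, and Corollary \ref{equality} completes the proof.
\end{proof}

\section{Proof of Theorem 3}

In both parts, a destabilizing line bundle fails to descend along Frobenius because it is not horizontal.

\begin{proof}[Proof of (a)]
We work in the moduli space of principally polarized abelian threefolds with a level structure prime to $p$. The Ekedahl-Oort stratum with elementary sequence $(0,1,1)$ has dimension 2, $p$-rank 0 and $a$-number 2 \cite{O}. Let $\Sigma$ be the closure of one of its components. It is projective, since the $p$-rank is 0. It has finitely many points with $a=3$, and its decomposable points have dimension at most 1.

Choose a smooth indecomposable point $x\in\Sigma$ with $a=2$. Tangent vectors $\theta$ to the moduli space at $x$ correspond to the symmetric forms $\langle\nabla_\theta\,\cdot\,,\cdot\,\rangle$ on $E_x$. The forms which vanish on $E_x\times K_x$ make up a line. Choose $\theta$ tangent to $\Sigma$ and outside this line. A suitable hypersurface section of $\Sigma$ is smooth at $x$, tangent to $\theta$, and avoids the points with $a=3$. Let $C_0$ be the normalization of its component through $x$.

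On $C_0$ the map $V|_E$ is nilpotent and has rank 1 at every point. So $I=V(E)\simeq E/K$ is a line subbundle of $F^*K$. By \eqref{dual}, $p\deg E=\deg E-2\deg K$. Hence $\deg K<0<\deg I$.

Suppose that $F^*N$ has a positive slope. By Lemma \ref{inK}, $K$ has a line subbundle $M$ of positive degree. As $F^*K/I$ has negative degree, $F^*M=I$. So $I$ is horizontal, and so is its inverse image $E+\Phi(F^*N)$ in $H$. This subbundle is orthogonal to $K$. Thus $\langle\nabla E,K\rangle=0$, contrary to the choice of $\theta$.

The geometric generic fiber over $C_0$ is indecomposable, so it is the Jacobian of a smooth curve \cite{OU}. For odd $p$, the restrictions of the Torelli morphism to the hyperelliptic locus and to its complement are unramified \cite{OS}. Hence this curve is defined, and has a semi-stable model, over a finite separable cover $C\to C_0$. Separable pullback preserves semi-stability, so $F^*N$ has no positive slope on $C$.
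\end{proof}

\begin{proof}[Proof of (b)]
The proof of \eqref{rough} used only $K\hookrightarrow F^*N$, $V^g=0$ and $\deg E>0$. This gives the first assertion.

The example uses a phenomenon found on Shimura curves in \cite{SZZ}. It is enough to treat $g=2m-1$ with $m\ge2$, since multiplying by a constant supersingular elliptic curve then gives $g=2m$. We must arrange that $F^{(m-1)*}N$ has no positive slope.

Let $L$ be a totally real field of degree $g$ in which $p$ is inert. In the Hilbert modular variety of $L$, the locus where all partial Hasse invariants but one vanish is a complete curve. It contains the superspecial points, and its generic Newton slopes are $(m-1)/g$ and $m/g$ \cite{GO,Yu}. Take a component through a superspecial point. The isocrystal of its geometric generic fiber is graded by the embeddings $\tau\in\mathbb Z/g$ of $\cO_L/p$ in $k$. By the Dieudonn\'e-Manin classification it has a graded basis $x_\tau,y_\tau$ on which Frobenius acts by
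$$x_\tau\mapsto\begin{cases}px_{\tau+1}&1\le\tau\le m\\x_{\tau+1}&m<\tau\le g,\end{cases}\qquad
y_\tau\mapsto\begin{cases}py_{\tau+1}&1\le\tau<m\\y_{\tau+1}&m\le\tau\le g.\end{cases}$$
The lattice spanned by this basis defines an isogenous abelian variety with an action of $\cO_L$. It extends to an abelian scheme $A$ over a finite cover $C$ of the component. The Newton polygon of $A$ is not constant, so $A$ is non-isotrivial. In the decomposition $H=\bigoplus H_\tau$, each $H_\tau$ has rank 2. The Hodge subbundle $E_\tau\subset H_\tau$ has rank 2 for $1\le\tau<m$, rank 1 for $\tau=m$, and rank 0 for $m<\tau\le g$.

Choose a polarization and, after an \'etale cover, a level structure. If the Kodaira-Spencer map is zero, then the moduli map has zero differential. In that case $A$ descends with its endomorphisms along the relative Frobenius of $C$, and $\deg E$ is divided by $p$. This can happen only finitely often. So we may assume that $E_m\subset H_m$ is not horizontal.

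The conjugate filtration gives $\deg H_{\tau+1}=p\deg H_\tau$ for all $\tau$. So every $H_\tau$ has degree 0, and $\deg E_m=\deg E>0$. For $\tau\ne m$, either $\Phi$ or $V$ gives a horizontal isomorphism $H_{\tau+1}\simeq F^*H_\tau$. With $G=H_{m+1}$ we obtain
$$H_m\simeq F^{(g-1)*}G,\qquad N\simeq H_m/E_m\ \oplus\ \bigoplus_{j=0}^{m-2}F^{j*}G .$$
The only line subbundle of positive degree in $H_m$ is $E_m$, and it is not horizontal. Hence $F^{j*}G$ is semi-stable of degree 0 for all $j\le g-2$. Since $(m-1)+(m-2)=g-2$ and $\deg H_m/E_m<0$, the bundle $F^{(m-1)*}N$ has no positive slope.
\end{proof}

The construction in (b) does not produce Jacobians, so the following is left open.

\begin{question}
For $g\ge4$, what is the least $n$ such that $F^{n*}R^1\pi_*\cO_X$ has a positive slope for every non-isotrivial semi-stable fibration of fiber genus $g$ and generic $p$-rank 0? Is it $\lceil g/2\rceil$ when $p$ is large?
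\end{question}

\end{document}
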